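\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Ov}{\mathrm{Ov}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Locally Optimal Codes Achieve Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codes for the Gaussian channel are often designed by moving the codewords so as to decrease the cross-entropy of the decoder. This loss is not convex, and its local minima have been regarded as an obstacle to reaching capacity. We prove that \emph{every} local minimum achieves capacity: at any rate below capacity its error probability tends to zero, under an equal-energy, maximal or average power constraint.

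For equal-energy codes we prove more. The error probability of every local minimum decays exponentially below capacity. At every code size it is within $o(1)$ of that of the best code, so local minima also attain the optimal channel dispersion. At any fixed rate other than capacity, all local minima have the same loss up to an exponentially small error. The proofs combine a formula for the Laplacian of the loss with Gaussian isoperimetry and logarithmic Sobolev inequalities, and make no use of random coding.
\end{abstract}

\section{Introduction}

\noindent{\bf Background: Two ways to find a code.} A code for the Gaussian channel is a list of $M$ points in $\R^n$. The sender transmits one of them, and the receiver sees it corrupted by standard Gaussian noise. With power $P$ per coordinate, reliable communication is possible at all rates $\frac1n\log M$ below the capacity $C=\frac12\log(1+P)$. There is a gap between the way such codes are shown to exist and the way they are found numerically.

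\begin{enumerate}
\item {\bf Random and greedy codes.} Shannon \cite{Sha48,Sha59} showed that random codes achieve capacity, and Feinstein \cite{Fei54} that greedy selection does too. Hayashi \cite{Hay09} and Polyanskiy, Poor and Verd\'u \cite{PPV10} determined the second-order term, which is governed by the \emph{dispersion} $V=P(P+2)/(2(1+P)^2)$.

\item {\bf Local search.} Gradient methods have been used to design constellations at least since Foschini, Gitlin and Weinstein \cite{FGW74}. O'Shea and Hoydis \cite{OH17} introduced the \emph{channel autoencoder}, in which the codewords and a softmax decoder are trained together under the cross-entropy loss.

\item {\bf Local minima as an obstacle.} Jiang et al.\ \cite{JKA19} list local optima among the main difficulties in learning codes. Letizia and Tonello \cite{LT20} ask whether autoencoders can produce capacity-approaching codes under a power constraint. They point out that the cross-entropy comes with no optimality guarantee, and that for large $n$ training could get stuck in local minima.

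\item {\bf Known guarantees.} Balevi and Andrews \cite{BA19} use the coding theorem to discuss \emph{global} minima of an autoencoder loss. Weinberger \cite{Wei21} proves generalization bounds for codes learned from noise samples. The landscapes of bitwise losses have been explored in \cite{GAC20,DMS23}. We know of no earlier result that bounds the error probability at all local minima when $M$ is exponential in $n$.
\end{enumerate}

\noindent{\bf Motivation.} These works leave open the following question, which we state for the basic model in which each codeword is a free parameter.

\begin{question}
Does every local minimum of the cross-entropy loss, at a rate below capacity, have vanishing error probability as $n\to\infty$?
\end{question}

\subsection{This Work: Local Optimality Suffices}

We answer the question affirmatively. Let $I$ be a uniform message and $Y$ the channel output. With the best decoder, the cross-entropy of a code $c=(c_1,\dots,c_M)$ is the conditional entropy
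\[
\Loss(c):=\mathbf{H}(I\mid Y).
\]
Minimizing $\Loss$ is thus the same as maximizing mutual information. Training an affine softmax decoder together with the code creates no new local minima (Proposition~\ref{prop:joint}).

For equal-energy codes we use only a weak consequence of local optimality. We call a code \emph{stable} if the Laplacian of $\Loss$ on the product of spheres is non-negative there, and we show that all stable codes are good. Put another way, a bad code is always improved, on average, by a small isotropic random perturbation.

\subsection{Results and Organization}

Write $\Pe$ for the average error probability of maximum-likelihood decoding, $\Gamma:=nC-\log M$ for the gap to capacity, and $Q$ for the standard normal tail function. Section~\ref{sec:stable} develops the basic properties of stable codes.

\paragraph{Capacity.} In Section~\ref{sec:capacity} we prove that every stable equal-energy code with $\Gamma\ge0$ has $\Pe\le K\exp(-\Gamma^2/(Kn))$, where $K$ depends only on $P$. Near capacity this exponent is optimal up to a constant factor \cite{Sha59}.

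\paragraph{Dispersion.} In Section~\ref{sec:dispersion} we prove that, uniformly in $M$, every stable equal-energy code has $\Pe=Q(\Gamma/\sqrt{nV})+o(1)$. No code of the same size and energy does better by more than $o(1)$.

\paragraph{The value of the loss.} In Section~\ref{sec:loss} we show that the loss of a stable equal-energy code is always within $O(\sqrt n)$ of the global minimum. At a fixed rate $R\ne C$ it is within $e^{-\Omega(n)}$.

\paragraph{Other power constraints.} In Section~\ref{sec:power} we show that at any fixed rate below capacity, local minima under a maximal or average power constraint have $\Pe=O(n^{-1/4})$.

\subsection{Techniques}

The proof of the capacity theorem has three steps.

\begin{enumerate}
\item Rotating all codewords together leaves the loss unchanged. As a result the Laplacian is a sum over \emph{pairs}. Stability says that two distinct codewords drawn from the posterior have, on average, non-positive inner product once their components along $Y$ are removed.

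\item Let $G$ be the density of $Y$ on the event that a posterior sample is wrong, taken relative to a Gaussian. An algebraic identity bounds $\nabla G$ by the above inner product plus a boundary term. The boundary term is small by Gaussian integration by parts.

\item By Gaussian isoperimetry, a function with a small gradient cannot have much mass where it is very large. But below capacity, $G$ is very large at the typical outputs of any codeword that is being confused with another. So $G$ has little mass.
\end{enumerate}

Pairing a derivative formula for Gaussian measure with isoperimetry is the mechanism behind the sharp threshold theorems of Tillich and Z\'emor \cite{TZ04} for decoding regions and of De, Nadimpalli and Servedio \cite{DNS21} for symmetric convex sets. We use the isoperimetric inequality in an $L^1$ form that goes back to Ledoux \cite{Led88}.

The dispersion theorem needs one more ingredient: competitors with negative inner product must be too rare to cancel the positive terms. Lemma~\ref{lem:obtuse} proves this by a convexity argument along lines. It plays a role similar to that of Talagrand's positivity principle for spin glasses \cite{Tal11}.

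\subsection{Discussion and Future Work}

Our theorems describe the exact loss over unrestricted codebooks. They do not give an efficient algorithm, since $M$ is exponential, and they do not cover bitwise losses or encoders with few parameters. We leave three questions open.

\begin{enumerate}
\item {\bf Other objectives?} Does every local minimum of $\Pe$ itself achieve capacity?
\item {\bf The exact exponent?} Do local minima of $\Loss$ attain the random-coding error exponent?
\item {\bf Other channels?} Our formula for the Laplacian rests on a continuous symmetry group. Is there an analogous theorem for fading channels?
\end{enumerate}

\section{Preliminaries}

Throughout, $n\ge3$, $M\ge2$, $P>0$ is fixed, and logarithms are natural. The letter $K$ denotes a constant that depends only on $P$ and may change from line to line. We write $x\lesssim y$ for $x\le Ky$, and constants in $O(\cdot)$ may also depend on $P$.

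\subsection{The Channel and the Posterior}

Let $c_1,\dots,c_M\in\R^n$ be arbitrary. Let $I$ be uniform on $[M]$, let $Z\sim\mathcal N(0,\mathrm{Id}_n)$ be independent of $I$, and set $Y=c_I+Z$. With $\varphi$ the density of $Z$, define
\[
p(y):=\frac1M\sum_i\varphi(y-c_i),\qquad w_i(y):=\frac{\varphi(y-c_i)}{Mp(y)},\qquad \hat c:=\sum_i w_ic_i,\qquad \eps:=\sum_i w_i(1-w_i).
\]
Thus $p$ is the density of $Y$, $w$ is the posterior, and $\nabla w_i=w_i(c_i-\hat c)$. Inside expectations, functions of $y$ are evaluated at $Y$. We have
\[
\Loss(c)=\E[-\log w_I]=\log M+\tfrac n2\log(2\pi e)+\int p\log p .
\]
We will often use that $\E[f_I(Y)]=\E[\sum_i w_if_i(Y)]$. Let $J$ be a fresh sample from $w(Y)$, so that $(I,J,Y)$ and $(J,I,Y)$ have the same law. Put
\[
\delta:=\Pr[J\ne I]=\E[1-w_I]=\E[\eps].
\]
Since $\sum_iw_i^2\le\max_iw_i$, we have $\Pe=\E[1-\max_i w_i]\le\delta$.

\subsection{Equal-Energy Codes}

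A code is \emph{equal-energy} if $|c_i|=A:=\sqrt{nP}$ for all $i$. For such codes let $\kappa:=P/(1+P)$, let $q$ be the density of $\mathcal N(0,(1+P)\mathrm{Id}_n)$, and write $dq$ for $q(y)\,dy$. Define
\[
g_i(y):=\frac{\varphi(y-c_i)}{Mq(y)},\qquad g:=\sum_ig_i=\frac pq,\qquad \xi_i:=\nabla\log g_i=c_i-\kappa y,\qquad m:=\sum_iw_i\xi_i .
\]
The \emph{information density} is
\[
\iota:=\log(Mg_I)=nC+\frac{2\ip{c_I}{Z}-P(|Z|^2-n)}{2(1+P)} .
\]
By rotation invariance it is distributed as a sum of $n$ i.i.d.\ variables, with total variance $nV$. So by the Berry--Esseen theorem, uniformly in $x$,
\begin{equation}\label{eq:BE}
\Pr[\iota\le x]=Q\Big(\frac{nC-x}{\sqrt{nV}}\Big)+O(n^{-1/2}).
\end{equation}

We measure the fluctuations of the noise by $H:=(|\ip{c_I}{Z}|+||Z|^2-n|)/\sqrt n$. Gaussian and chi-squared tail bounds give $\Pr[H>t]\le4\exp(-\min\{t^2,t\sqrt n\}/K)$. Expanding squares shows that
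\begin{equation}\label{eq:fluct}
\big||Y|^2-n(1+P)\big|+|\ip{\xi_I}{Y}|+\big||\xi_I|^2-\kappa n\big|+|\iota-nC|\lesssim\sqrt n\,H .
\end{equation}
Set $\bar\delta:=\max\{\delta,e^{1-n}\}$ and $\Lambda:=\log(e/\bar\delta)\in[1,n]$. The tail bound gives $\|H\|_r\lesssim\sqrt r$ for $1\le r\le2n$. H\"older's inequality with exponent $\Lambda$ then yields
\begin{equation}\label{eq:holder}
\E[(1-w_I)H^k]\le\bar\delta^{\,1-1/\Lambda}\,\|H^k\|_\Lambda\lesssim\bar\delta\,\Lambda^{k/2}\qquad(k=1,2).
\end{equation}

\subsection{Functional Inequalities}

Write $\nabla_T$ for the component of the gradient orthogonal to $y$. Write $\overline G(y)$ for the average of $G$ over the origin-centered sphere through $y$.

\begin{fact}[Logarithmic Sobolev inequalities \cite{Gro75,MW82}]\label{fact:lsi}
Let $G>0$ be smooth. If $\int G\,dq\le1$, then $\int G\log G\,dq\le\frac{1+P}2\int\frac{|\nabla G|^2}{G}\,dq$. If $G$ is Lebesgue integrable, then
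\[
\int G\log\frac{G}{\overline G}\,dy\le\frac1{2(n-1)}\int|y|^2\,\frac{|\nabla_TG|^2}{G}\,dy .
\]
\end{fact}

The second statement is the inequality of \cite{MW82} on each sphere, integrated over the radius.

\begin{lemma}\label{lem:iso}
Let $G\ge0$ be smooth with $\int G\,dq\le1$, and let $D\ge2$. Then
\[
\int G\,\one\{G>2e^D\}\,dq\lesssim D^{-1/2}\int|\nabla G|\,dq .
\]
\end{lemma}

\begin{proof}
The Gaussian isoperimetric inequality \cite{Bor75,ST74} says that a set of $q$-measure $Q(x)$ has $q$-perimeter at least $(1+P)^{-1/2}|Q'(x)|$, and $|Q'(x)|\ge xQ(x)$. For $s\ge e^D$ the set $\{G>s\}$ has measure at most $e^{-D}$. Its perimeter is therefore at least $\sqrt D/K$ times its measure. By the co-area formula, $\sqrt D\int(G-e^D)_+\,dq\lesssim\int|\nabla G|\,dq$. Finally, $G\le2(G-e^D)$ wherever $G>2e^D$.
\end{proof}

\section{Stable Codes}\label{sec:stable}

In this section we define stability, rewrite it in terms of the posterior, and derive the estimate that drives the rest of the paper.

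\subsection{Definitions and Basic Properties}

For $1\le a<b\le n$, let $\partial^i_{ab}$ denote the derivative obtained by rotating $c_i$ alone in the coordinate plane $(a,b)$.

\begin{definition}[Stability]
A code is \emph{stable} if $\sum_i\sum_{a<b}(\partial^i_{ab})^2\Loss\ge0$.
\end{definition}

These rotations preserve the norm of each codeword. Hence a local minimum of $\Loss$ under any constraint on the norms is stable. For equal-energy codes, the sum is $A^2$ times the Laplacian of $\Loss$ on $(A\mathbb S^{n-1})^M$.

For vectors $v=(v_1,\dots,v_M)$ define the \emph{overlap} $\Ov(v):=\sum_{i\ne j}w_iw_j\ip{v_i}{v_j}$. Let $t_i(y)$ be the projection of $c_i$ onto $y^\perp$. The next two propositions are proved in Appendix~\ref{app}.

\begin{proposition}[The Laplacian of the loss]\label{prop:laplace}
Every code satisfies
\[
\sum_i\sum_{a<b}(\partial^i_{ab})^2\Loss=-\E\big[|Y|^2\,\Ov(t)\big].
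\]
\end{proposition}

\begin{proposition}[Joint training]\label{prop:joint}
Consider decoders that assign to message $j$ a probability proportional to $\exp(\ip{u_j}{y}+\beta_j)$. Suppose $(c,u,\beta)$ is a local minimum of the expected cross-entropy, where $c$ ranges over some set of codes and $(u,\beta)$ is unconstrained. Then $c$ is a local minimum of $\Loss$ on that set.
\end{proposition}

\begin{example}[Uncoded signaling]
By symmetry, the code $\{\pm\sqrt P\}^n$ is a critical point of $\Loss$ among equal-energy codes. For $P>3$ its rate is below capacity, yet $\Pe\to1$. So first-order conditions alone do not suffice. Theorem~\ref{thm:capacity} shows that for large $n$ the Hessian at this code has negative trace.
\end{example}

\subsection{A Decomposition of the Overlap}

The overlap has no definite sign. The next lemma shows that it equals a sum of squares up to a term $B$, which is small unless some codeword has substantial posterior weight and has a distant competitor. Define
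\[
s(v):=\sum_iw_i(1-w_i)v_i,\qquad F(v):=|s(v)|^2+(1-\eps)\sum_iw_i(1-w_i)|v_i|^2,
\]
\[
b:=\sum_iw_i^2(c_i-\hat c),\qquad B:=\sum_{i,j}w_i^2w_j|c_i-c_j|^2 .
\]

\begin{lemma}\label{lem:algebra}
Suppose $|v_i-v_j|\le|c_i-c_j|$ for all $i,j$. Then:
\begin{enumerate}
\item[(i)] $F(v)-B\le\Ov(v)\le F(v)$;
\item[(ii)] $(|s(v)|+|b|)^2\le2\eps\,(F(v)+B)$;
\item[(iii)] $\eps\le2\sum_iw_i\one\{w_i\le2\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $1=(1-w_i)(1-w_j)+u_{ij}$, where $u_{ij}=w_i+w_j-w_iw_j$. Polarizing the terms that carry $u_{ij}$ gives
\[
\Ov(v)=|s(v)|^2-\sum_iw_i^2(1-w_i)^2|v_i|^2+\sum_{i\ne j}w_iw_ju_{ij}\Big(|v_i|^2-\tfrac12|v_i-v_j|^2\Big).
\]
In the two sums, the total coefficient of $|v_i|^2$ is
\[
w_i^2(1-w_i)+w_i(1-w_i)\sum_{j\ne i}w_j^2-w_i^2(1-w_i)^2=w_i(1-w_i)(1-\eps).
\]
Hence $\Ov(v)=F(v)-\frac12\sum_{i\ne j}w_iw_ju_{ij}|v_i-v_j|^2$. Now use $0\le u_{ij}\le w_i+w_j$.

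(ii) By Cauchy--Schwarz, $|s(v)|^2\le\eps\sum_iw_i(1-w_i)|v_i|^2$. Therefore
\[
|s(v)|^2=\eps|s(v)|^2+(1-\eps)|s(v)|^2\le\eps F(v).
\]
Also $b=\sum_{i\ne j}w_i^2w_j(c_i-c_j)$ and $\sum_{i\ne j}w_i^2w_j\le\eps$, so $|b|^2\le\eps B$.

(iii) Say $w_1$ is largest. Then $\eps\le2\sum_{j\ne1}w_j$. Each $j\ne1$ has $w_j\le\frac12$, and so $w_j\le2w_j(1-w_j)\le2\eps$.
\end{proof}

\subsection{The Main Estimate}

\begin{proposition}\label{prop:main}
Every stable equal-energy code satisfies $\E[F(\xi)+B]\lesssim\bar\delta\sqrt{n\Lambda}$. In particular, $\E[F(\xi)+B]\lesssim\sqrt n$.
\end{proposition}

\begin{proof}
Since the codewords have equal norms, $2\ip{c_i}{\nabla w_i}=w_i\sum_jw_j|c_i-c_j|^2$. Gaussian integration by parts and (\ref{eq:holder}) give
\[
\E[B]=2\E\ip{c_I}{\nabla w_I}=2\E[w_I\ip{c_I}{Z}]=-2\E[(1-w_I)\ip{c_I}{Z}]\lesssim\bar\delta\sqrt{n\Lambda}.
\]

Next, $t_i$ is also the projection of $\xi_i$ onto $y^\perp$, so $|y|^2\ip{t_i}{t_j}=|y|^2\ip{\xi_i}{\xi_j}-\ip{\xi_i}{y}\ip{\xi_j}{y}$. By stability, Proposition~\ref{prop:laplace}, (\ref{eq:fluct}) and (\ref{eq:holder}),
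\[
\E[|Y|^2\Ov(\xi)]\le\E\Big[\sum_{i\ne j}w_iw_j\ip{\xi_i}{Y}\ip{\xi_j}{Y}\Big]\le\E[(1-w_I)\ip{\xi_I}{Y}^2]\lesssim n\bar\delta\Lambda .
\]
Consequently
\begin{equation}\label{eq:ov}
n(1+P)\,\E[\Ov(\xi)]\le Kn\bar\delta\Lambda+\E\Big[\big||Y|^2-n(1+P)\big|\cdot|\Ov(\xi)|\Big].
\end{equation}
As $|\Ov(\xi)|\le\sum_iw_i(1-w_i)|\xi_i|^2$, the last term is at most $K\E[(1-w_I)\sqrt nH(n+\sqrt nH)]$. Using (\ref{eq:holder}) and $\Lambda\le n$, we get $\E[\Ov(\xi)]\lesssim\bar\delta\sqrt{n\Lambda}$. Lemma~\ref{lem:algebra}(i) finishes the proof.
\end{proof}

We apply this estimate to the \emph{error density} $G:=g\eps=\sum_ig_i(1-w_i)$, which has $\int G\,dq=\delta$. Differentiating gives $\nabla G=g\,(s(\xi)-b)$. So by Lemma~\ref{lem:algebra}(ii),
\begin{equation}\label{eq:fisher}
\int\frac{|\nabla G|^2}{G}\,dq\le2\E[F(\xi)+B]\lesssim\bar\delta\sqrt{n\Lambda}.
\end{equation}

\section{Stable Codes Achieve Capacity}\label{sec:capacity}

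\begin{theorem}[Capacity]\label{thm:capacity}
Every stable equal-energy code with $\Gamma=nC-\log M\ge0$ satisfies
\[
\Pe\le K\exp\Big(-\frac{\Gamma^2}{Kn}\Big).
\]
\end{theorem}

\begin{proof}
We bound $\delta$. We may assume $\Gamma\ge8$. Since $\Gamma\le nC$, we may also assume $\delta\ge e^{1-n}$, that is, $\bar\delta=\delta$. Let $D=\Gamma/2$, and split $\delta=\int G\,dq$ according to whether $G>2e^D$.

By (\ref{eq:fisher}) and Cauchy--Schwarz, $\int|\nabla G|\,dq\lesssim\delta(n\Lambda)^{1/4}$. So Lemma~\ref{lem:iso} gives
\[
\int G\,\one\{G>2e^D\}\,dq\le K\delta\,\frac{(n\Lambda)^{1/4}}{\sqrt\Gamma}.
\]
By Lemma~\ref{lem:algebra}(iii) we have $G\le2\sum_ig_i\one\{g_i\le2G\}$. Hence
\[
\int G\,\one\{G\le2e^D\}\,dq\le2\Pr[g_I\le4e^D]\le2\Pr[\iota\le nC-\Gamma/4]\le Ke^{-\Gamma^2/(Kn)} .
\]
If the first bound is at most $\delta/2$, the second one proves the theorem. Otherwise $\Lambda\ge\Gamma^2/(Kn)$, and the theorem follows from $\delta=e^{1-\Lambda}$.
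\end{proof}

\section{Stable Codes Attain the Optimal Dispersion}\label{sec:dispersion}

Theorem~\ref{thm:capacity} shows that a gap to capacity of order $\sqrt n$ suffices. We now determine the error probability inside this window.

\begin{theorem}[Dispersion]\label{thm:dispersion}
For every $M$, every stable equal-energy code satisfies
\[
\big|\Pe-Q(\Gamma/\sqrt{nV})\big|\lesssim n^{-1/24}\log n .
\]
Every equal-energy code, stable or not, satisfies $\Pe\ge Q(\Gamma/\sqrt{nV})-Kn^{-1/2}\log n$.
\end{theorem}

The second assertion is known \cite{Hay09,PPV10}, and we include its short proof. Throughout this section $n$ is large, and the code is stable and equal-energy unless we say otherwise. Put
\[
\lambda:=2\log n,\qquad\eta:=n^{-1/8},\qquad a_{ij}:=\frac{\ip{c_i}{c_j}}{A^2}-\kappa,\qquad\ell_i:=\log\frac{1-w_i}{w_i},\qquad\ell:=\ell_I .
\]
Let $\pi_j:=w_j/(1-w_I)$, for $j\ne I$, be the posterior restricted to the competitors of $I$. Define
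\[
\bar a:=\sum_{j\ne I}\pi_ja_{Ij},\qquad d:=\sum_{j\ne I}\pi_j|c_I-c_j|^2=2A^2(1-\kappa-\bar a).
\]

\subsection{Near-Ties Are Rare}

Condition on $I$ and on the component of $Z$ orthogonal to $c_I$. The remaining randomness is the standard normal variable $z=-\ip{c_I}{Z}/A$. For some constants $\beta_j$,
\begin{equation}\label{eq:line}
\ell(z)=\log\sum_{j\ne I}\exp\big(\beta_j+zA(1-\kappa-a_{Ij})\big),\qquad\ell'(z)=A(1-\kappa-\bar a)=\frac d{2A}.
\end{equation}
In particular, $\ell$ is convex and non-decreasing in $z$.

\begin{lemma}\label{lem:ties}
Let $T\subseteq\R$ be an interval of length $|T|$. Then:
\begin{enumerate}
\item[(i)] $\E[d\,\one\{\ell\in T\}]\le A|T|$;
\item[(ii)] $\E[|m|^2\one\{\ell\ge0\}]\lesssim\sqrt n$;
\item[(iii)] if $T\subseteq[0,\infty)$, then $\Pr[\ell\in T]\lesssim(1+|T|)/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:line}) we have $d=2A\ell'$. Change variables from $z$ to $\ell$, and bound the density of $z$ by $1/2$.

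(ii) Directly from the definitions, $\eps m=s(\xi)+b$. So $\eps|m|^2\le2(F(\xi)+B)$ by Lemma~\ref{lem:algebra}(ii). Proposition~\ref{prop:main} gives $\E[(1-w_I)|m|^2]\lesssim\sqrt n$, and $\ell\ge0$ means $1-w_I\ge\frac12$.

(iii) We have $\xi_I-m=c_I-\hat c$ and $|c_I-\hat c|^2\le d$, so $|\xi_I|^2\le2d+2|m|^2$. By (\ref{eq:fluct}), $|\xi_I|^2\ge\kappa n/2$ except with probability $O(1/n)$. Now apply (i), (ii) and Markov's inequality.
\end{proof}

\subsection{The Main Technical Ingredient}

Near-ties in which a competitor has $a_{Ij}$ clearly negative are much rarer still. The reason is that such a competitor gains quickly as $z$ increases, and then keeps $|m|$ large along an entire half-line.

\begin{lemma}\label{lem:obtuse}
Let $\mathcal B$ be the event that $|\ell|\le\lambda+1$ and $\pi\{j:a_{Ij}\le-\eta\}\ge n^{-2}$. Then
\[
\Pr[\mathcal B]\lesssim\frac{\log^2n}{\eta^3n}.
\]
\end{lemma}

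\begin{proof}
Let $\mathcal F$ be the event that $\ell>\lambda+1$ and $\bar a\le-\eta/2$. We have
\[
\ip{c_I}{m}=A^2\big(w_I(1-\kappa)+(1-w_I)\bar a\big)+\kappa Az .
\]
On $\mathcal F$ we have $w_I\le n^{-2}$. If also $|z|\le\log n$, the right side is at most $-\eta A^2/4$, and so $|m|\ge\eta A/4$. By Lemma~\ref{lem:ties}(ii), $\Pr[\mathcal F]\lesssim1/(\eta^2\sqrt n)$.

Now fix a line as in (\ref{eq:line}), and view $\mathcal B$ and $\mathcal F$ as sets of values of $z$. Suppose $z_0\in\mathcal B$. Keeping only the terms with $a_{Ij}\le-\eta$, we get for $r\ge0$ that
\[
\ell(z_0+r)\ge\ell(z_0)-\lambda+rA(1-\kappa+\eta).
\]
Let $r_0:=6\lambda/(\eta A)$. For $r\ge r_0$ it follows that $\ell(z_0+r)>\lambda+1$. By convexity, also
\[
\ell'(z_0+r)\ge\frac{\ell(z_0+r)-\ell(z_0)}r\ge A(1-\kappa+\eta/2).
\]
Thus $[z_0+r_0,\infty)\subseteq\mathcal F$. This holds for every $z_0\in\mathcal B$, and $\mathcal B$ is disjoint from $\mathcal F$. Hence $\mathcal B$ has diameter at most $r_0$.

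Suppose the line contains some $z_0\in\mathcal B$ with $|z_0|\le\log n$. Since $r_0\le1/\log n$, the normal density varies by a bounded factor on $[z_0-r_0,\,z_0+r_0+1/\log n]$. This interval contains $\mathcal B$, and it contains a piece of $\mathcal F$ of length $1/\log n$. So on this line the probability of $\mathcal B$ is at most $Kr_0\log n$ times that of $\mathcal F$. Averaging over lines,
\[
\Pr[\mathcal B]\lesssim r_0\log n\cdot\Pr[\mathcal F]+\Pr[|z|>\log n]\lesssim\frac{\log^2n}{\eta^3n}.\qedhere
\]
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\lambda]$, $\chi=1$ on $[\lambda+1,\infty)$ and $|\chi'|\le2$. Write $\chi_i:=\chi(\ell_i)$ and $G_*:=\sum_ig_i\chi_i$. This is the part of the output density that comes from codewords of very small posterior weight.

\begin{proposition}\label{prop:flat}
We have $\int|\nabla G_*|\,dq\lesssim n^{3/16}\log n$.
\end{proposition}

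\begin{proof}
Let $m_*:=\sum_iw_i\chi_i\xi_i$. Since $\nabla\ell_i=-(c_i-\hat c)/(1-w_i)$,
\[
\int|\nabla G_*|\,dq\le\E|m_*|+4\E\big[\sqrt d\;\one\{\lambda\le\ell\le\lambda+1\}\big].
\]
The last term is $O(1)$ by Cauchy--Schwarz and parts (i) and (iii) of Lemma~\ref{lem:ties}. It remains to show that $\E|m_*|^2\lesssim n^{3/8}\log^2n$. We have
\begin{equation}\label{eq:split}
\E|m_*|^2=\E[\Ov(\xi)]+\E[w_I\chi_I^2|\xi_I|^2]-\rho,\qquad\rho:=\E\big[\one\{I\ne J\}(1-\chi_I\chi_J)\ip{\xi_I}{\xi_J}\big].
\end{equation}
The middle term is $O(1/n)$, because $\chi_I\ne0$ forces $w_I\le n^{-2}$.

Call the outcome \emph{typical} if $H\le\log n$ and the same holds with $J$ in place of $I$. Atypical outcomes have probability $n^{-\omega(1)}$. All quantities below have polynomially bounded second moments, so atypical outcomes contribute $O(1)$ to their expectations.

For the first term of (\ref{eq:split}) we return to (\ref{eq:ov}). Lemma~\ref{lem:algebra}(i) gives $|\Ov(\xi)|\le F(\xi)+B$. So by (\ref{eq:fluct}) and Proposition~\ref{prop:main}, the right side of (\ref{eq:ov}) is $O(n\log n)$. Hence $\E[\Ov(\xi)]\lesssim\log n$.

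We turn to $\rho$. On typical outcomes, each of $\ip{c_I}{Y}$, $\ip{c_J}{Y}$ and $\kappa|Y|^2$ equals $A^2+O(\sqrt n\log n)$. Therefore
\[
\ip{\xi_I}{\xi_J}=A^2a_{IJ}+O(\sqrt n\log n)\ge-Kn\big(\eta\,\one\{a_{IJ}\le\eta\}+\one\{a_{IJ}\le-\eta\}\big).
\]
The factor $1-\chi_I\chi_J$ vanishes unless $\ell_I\le\lambda+1$ or $\ell_J\le\lambda+1$. By the symmetry between $I$ and $J$,
\[
-\rho\lesssim1+n(\eta\,p_++p_-),\qquad p_\pm:=\Pr[J\ne I,\ \ell\le\lambda+1,\ a_{IJ}\le\pm\eta].
\]
When $\ell<-\lambda-1$, the conditional probability that $J\ne I$ is at most $n^{-2}$. When $a_{Ij}\le\eta$, we have $|c_I-c_j|^2\ge n/K$. So Lemma~\ref{lem:ties}(i) gives $p_+\lesssim\lambda/\sqrt n$. Also $p_-\le2n^{-2}+\Pr[\mathcal B]$. By Lemma~\ref{lem:obtuse},
\[
-\rho\lesssim\eta\sqrt n\log n+\eta^{-3}\log^2n\lesssim n^{3/8}\log^2n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dispersion}}

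Let $D=n^{11/24}$. A decoding error requires $\ell\ge0$. If $\ell\ge\lambda+1$ and $\iota>\log M+D+1$, then $\chi_I=1$ and $G_*(Y)\ge g_I>2e^D$. Therefore
\[
\Pe\le\Pr[0\le\ell\le\lambda+1]+\Pr[\iota\le\log M+D+1]+\int G_*\one\{G_*>2e^D\}\,dq .
\]
The first term is $O(n^{-1/2}\log n)$ by Lemma~\ref{lem:ties}(iii). The second is $Q(\Gamma/\sqrt{nV})+O(D/\sqrt n)$ by (\ref{eq:BE}). The third is $O(D^{-1/2}n^{3/16}\log n)$ by Lemma~\ref{lem:iso} and Proposition~\ref{prop:flat}. All the error terms are $O(n^{-1/24}\log n)$.

For the lower bound, take any equal-energy code. The probability that decoding succeeds while $g_I\le1/n$ is at most $\int\max_i\big(g_i\one\{g_i\le1/n\}\big)\,dq\le1/n$. Hence $\Pe\ge\Pr[\iota\le\log M-\log n]-1/n$, and (\ref{eq:BE}) applies. \qed

\section{Local Minima Are Nearly Global}\label{sec:loss}

Let $\Loss^*$ be the minimum of $\Loss$ over equal-energy codes with the given $n$ and $M$.

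\begin{theorem}[The value of the loss]\label{thm:loss}
Let $c$ be a stable equal-energy code.
\begin{enumerate}
\item[(i)] For every $M$ we have $\Loss(c)\le\Loss^*+K\sqrt n$.
\item[(ii)] If $M=\lceil e^{nR}\rceil$ for a fixed $R>0$ with $R\ne C$, then $\Loss(c)\le\Loss^*+e^{-\Omega(n)}$. The implied constant depends only on $P$ and $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The mutual information is at most $nC$, so $\Loss^*\ge(\log M-nC)_+$. We have $-w_I\log w_I\le1$ and $-\log w_I=\log G(Y)+\log(1/\eps)+\log M-\iota$. Hence
\[
\Loss(c)\le1+\E[(1-w_I)(-\log w_I)]\le1+\int G\log G\,dq+\E[\eps\log(1/\eps)]+\E(\log M-\iota)_+ .
\]
The integral is $O(\sqrt n)$ by Fact~\ref{fact:lsi} and (\ref{eq:fisher}). The next term is at most $1$, and the last is at most $(\log M-nC)_++\sqrt{nV}$.

(ii) For $R<C$, combine Theorem~\ref{thm:capacity} with Fano's inequality. So let $R>C$. The spherical average $\overline p$ is the same for all equal-energy codes, and
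\[
\int p\log p=\int\overline p\log\overline p+\int p\log(p/\overline p).
\]
The last term is non-negative for every code, so $\Loss(c)-\Loss^*\le\int p\log(p/\overline p)$. Now $\nabla_T\log p=\sum_iw_it_i$, and $|\sum_iw_it_i|^2\le\Ov(t)+A^2\sum_iw_i^2$. By Fact~\ref{fact:lsi} and stability,
\[
\int p\log\frac p{\overline p}\le\frac{A^2}{2(n-1)}\,\E[|Y|^2w_I]\lesssim n\sqrt{\E[w_I]}.
\]
Take $D=n(R-C)/2$. Since $\sum_iw_ig_i\one\{g_i\le e^{-D}\}\le e^{-D}$ pointwise,
\[
\E[w_I]\le e^{-D}+\Pr[\iota>\log M-D]=e^{-\Omega(n)} .\qedhere
\]
\end{proof}

\section{Maximal and Average Power Constraints}\label{sec:power}

We now let the codewords have different norms. In this section constants may depend on both $P$ and $R$, and $n$ is large.

\begin{theorem}\label{thm:power}
Fix $R<C$ and let $M\le e^{nR}$. Let $c$ be a local minimum of $\Loss$ subject either to $\max_i|c_i|^2\le nP$ or to $\frac1M\sum_i|c_i|^2\le nP$. Then $\Pe\lesssim n^{-1/4}$.
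\end{theorem}

Fix $0<P_1<P_2<P$ with $R<C_1:=\frac12\log(1+P_1)$. Call a message $i$ \emph{strong} if $|c_i|^2\ge nP_2$. We first show that strong messages are decoded well. We then use Lagrange multipliers to extend this to all messages.

\subsection{Strong Messages}

\begin{lemma}\label{lem:strong}
If $c$ is stable, $M\le e^{nR}$ and $\E|c_I|^2\le nP$, then $\E[|c_I-\hat c|^2\one\{I\text{ strong}\}]\lesssim\sqrt n$.
\end{lemma}

\begin{proof}
Let $x_i:=y-c_i$, so that $x_I=Z$. We have $|c_i-c_j|^2=2\ip{x_i}{x_i-x_j}+|x_j|^2-|x_i|^2$ and $\nabla w_i=-w_i\sum_jw_j(x_i-x_j)$. Therefore
\[
\E[|Y|^2B]=-2\E[|Y|^2\ip{Z}{\nabla w_I}]+\E\big[|Y|^2w_I(|x_J|^2-|x_I|^2)\big].
\]
Integration by parts gives $\E[|Y|^2\ip{Z}{\nabla w_I}]=\E[(|Z|^2-n)|Y|^2w_I]-2\E[w_I\ip ZY]$. Since $(J,Y)$ has the law of $(I,Y)$, and $|Y|^2\le2|c_I|^2+2|Z|^2$, we obtain
\[
\E[|Y|^2B]\le4\E\big[|Y|^2\,\big||Z|^2-n\big|\big]+4\E[|Z||Y|]\lesssim n^{3/2}.
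\]
By stability and Lemma~\ref{lem:algebra}(i), $\E[|Y|^2F(t)]\le\E[|Y|^2B]$.

Let $U:=p\eps$. Then $|\nabla_TU|\le p\,(|s(t)|+|b|)$. So Fact~\ref{fact:lsi} and Lemma~\ref{lem:algebra}(ii) give $\int U\log(U/\overline U)\lesssim\sqrt n$. The negative part of this integral is at most $\int\overline U\le1$. With $\tau:=(C_1-R)/2$, Markov's inequality yields
\begin{equation}\label{eq:U}
\int U\,\one\{U>e^{\tau n}\overline U\}\lesssim n^{-1/2}.
\end{equation}

Let $\mathcal O:=\{y:|y|^2\ge n(1+P_1)\}$. For every $r$ we have $\int_{|y|=r}p\le\int_{|y|\ge r}|\nabla p|\le\sqrt n$. Stirling's formula for the area of a sphere then gives $\overline U\le\overline p\lesssim\sqrt n\,(2\pi e)^{-n/2}e^{-nC_1}$ on $\mathcal O$. By Lemma~\ref{lem:algebra}(iii),
\[
\int_{\mathcal O}U\,\one\{U\le e^{\tau n}\overline U\}\le2\Pr\big[\varphi(Z)\le K\sqrt n\,(2\pi e)^{-n/2}e^{-\tau n}\big]\lesssim1/n .
\]
Together with (\ref{eq:U}), this says that $\Pr[J\ne I,\ Y\in\mathcal O]\lesssim n^{-1/2}$. For each strong $i$, Chebyshev's inequality gives $\Pr[Y\notin\mathcal O\mid I=i]\lesssim1/n$. Hence $\Pr[J\ne I,\ I\text{ strong}]\lesssim n^{-1/2}$.

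Finally, $|c_I-c_J|^2\le8n\one\{J\ne I\}+2(|x_I|^2-2n)_++2(|x_J|^2-2n)_+$, and the last two terms have bounded expectation. The lemma follows from Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

Write $\E_i$ for expectation given $I=i$. Differentiating $\int p\log p$ gives, for every unit vector $e$,
\[
M\nabla_{c_i}\Loss=\E_i[\hat c-c_i],\qquad M\ip{e}{\nabla_{c_i}}^2\Loss=\E_i\Big[\sum_jw_j\ip{c_j-\hat c}{e}^2-(1-w_i)\ip Ze^2\Big].
\]
The active constraints have linearly independent gradients, so the first- and second-order Karush--Kuhn--Tucker conditions hold \cite[Chapter~12]{NW06}. They give multipliers $\mu_i\ge0$ such that
\begin{equation}\label{eq:kkt}
\E_i[c_i-\hat c]=\mu_ic_i,\qquad M\ip{e}{\nabla_{c_i}}^2\Loss+\mu_i\ge0\quad\text{for all unit }e\perp c_i .
\end{equation}
Under the maximal constraint, $\mu_i=0$ unless $|c_i|^2=nP$. Under the average constraint, the $\mu_i$ are all equal, and they vanish unless $\E|c_I|^2=nP$. Let $\mu:=\E[\mu_I]$. In both cases,
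\[
\E|c_I-\hat c|^2=\E\ip{c_I}{c_I-\hat c}=\E[\mu_I|c_I|^2]=nP\mu,
\]
\[
n(P-P_2)\mu\le\E[\mu_I|c_I|^2\one\{I\text{ strong}\}]=\E[\ip{c_I}{c_I-\hat c}\one\{I\text{ strong}\}].
\]
By Cauchy--Schwarz and Lemma~\ref{lem:strong}, the last expression is $O(n^{3/4})$. So $\mu\lesssim n^{-1/4}$.

Now sum the inequality in (\ref{eq:kkt}) over $n-1$ orthonormal vectors orthogonal to $c_i$, and average over $i$. If $Z'$ is the projection of $Z$ onto their span, this gives
\[
\E[(1-w_I)|Z'|^2]\le\E|c_I-\hat c|^2+n\mu=n(1+P)\mu .
\]
The left side is at least $(n-1)\delta-\sqrt{2n}$. Hence $\Pe\le\delta\lesssim n^{-1/4}$. \qed

\appendix
\section{Omitted Proofs from Section~\ref{sec:stable}}\label{app}

\subsection{Proof of Proposition~\ref{prop:laplace}}

The density $p$ and its derivatives have Gaussian decay, while $\log p$ grows at most quadratically. So we may differentiate $\int p\log p$ under the integral sign.

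Fix $a<b$, and let $R_{ab}$ generate the rotations of the plane $(a,b)$. The loss is invariant under simultaneous rotation of all codewords, so $(\sum_i\partial^i_{ab})^2\Loss=0$. For $i\ne j$ we have $\partial^i_{ab}\partial^j_{ab}p=0$. Also $\partial^i_{ab}p=p\,w_i\ip{R_{ab}c_i}{y}$. Hence
\[
\sum_i(\partial^i_{ab})^2\Loss=-\sum_{i\ne j}\int\frac{\partial^i_{ab}p\;\partial^j_{ab}p}{p}=-\E\Big[\sum_{i\ne j}w_iw_j\ip{R_{ab}c_i}{Y}\ip{R_{ab}c_j}{Y}\Big].
\]
It remains to sum over $a<b$, using Lagrange's identity:
\[
\sum_{a<b}\ip{R_{ab}c_i}{y}\ip{R_{ab}c_j}{y}=|y|^2\ip{c_i}{c_j}-\ip{c_i}{y}\ip{c_j}{y}=|y|^2\ip{t_i}{t_j}.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:joint}}

For fixed $c$, the cross-entropy is convex in $(u,\beta)$. It equals $\Loss(c)$ plus the expected relative entropy of the posterior with respect to the decoder's output. The posterior is itself of the given form, with $u_j=c_j$ and $\beta_j=-|c_j|^2/2$. So at a local minimum the decoder equals the posterior. This means that $u_j=c_j+u_0$ and $\beta_j=\beta_0-|c_j|^2/2$, for some $u_0$ and $\beta_0$ independent of $j$.

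For a code $c'$ near $c$, define $(u',\beta')$ by the same formulas. Then $(c',u',\beta')$ is near $(c,u,\beta)$, and its cross-entropy is $\Loss(c')$. Therefore $\Loss(c')\ge\Loss(c)$. \qed

\end{document}
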